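\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KP}{\mathsf{KP}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Ax}{\mathsf{Ax}}
\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\Exists}{\mathsf{Exists}}
\newcommand{\bfalpha}{{\boldsymbol{\alpha}}}
\newcommand{\Sa}{\Sigma^{\bfalpha}_1}
\newcommand{\Pa}{\Pi^{\bfalpha}_1}
\newcommand{\Da}{\Delta^{\bfalpha}_1}
\newcommand{\ovdash}{\vdash^{\Pa}}
\newcommand{\novdash}{\nvdash^{\Pa}}

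\title[Generalized ordinal analysis and reflection strength]{A short proof that generalized ordinal analysis measures reflection strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon and Walsh showed that Pohlers' generalized ordinal analysis ranks sound, suitably definable set theories exactly as their $\Sigma_1$ reflection principles over an admissible $L_\alpha$ do, once the $\Pi_1$ truths of $L_\alpha$ may be used freely. We give a short proof. By Collection, the reflection principle of a theory says that a single level of $L$ below $\alpha$ satisfies all of its $\Sigma_1$ theorems. The least such level is by definition the ordinal of the theory, so it only remains to compare levels. No normal form theorem, diagonalization, or appeal to G\"odel's theorem is needed. The same two lemmas yield the well-foundedness of provable reflection and the characterization of the ordinal analysis partition.
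\end{abstract}

\maketitle

\section{Introduction}

The theories that arise in practice appear to be well-ordered by proof-theoretic strength, although theories in general are not; see \cite{Steel} for this view and \cite{Hamkins} for doubts about it. One response is to look for a notion of strength that well-orders a large, precisely defined class of theories. Walsh \cite{WalshChar} found such a notion in second-order arithmetic: modulo true $\Sigma^1_1$ sentences, comparing $\Pi^1_1$ reflection principles amounts to comparing proof-theoretic ordinals. Jeon and Walsh \cite{JW} proved the corresponding theorem for set theories and the generalized ordinal analysis of Pohlers \cite{Pohlers}. Our aim is to give a simple proof of their theorem.

We first recall their setting. The theory $\KP_1$ is Kripke-Platek set theory with Infinity and with set induction only for $\Sigma_1$ and $\Pi_1$ formulas. Fix a \emph{$\KP_1$-provably admissible representation} $\bfalpha$. This is a $\Sigma_1$ formula for which $\KP_1$ proves that there is at most one solution and that any solution is an ordinal $\xi$ with $L_\xi\models\KP$. The sentence $\Exists(\bfalpha)$ says that there is a solution. We assume that it is true, call the solution $\alpha$, and take as our base theory
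\[ \B:=\KP_1+\Exists(\bfalpha). \]
The $\Sa$ and $\Pa$ formulas are the relativizations to $L_\bfalpha$ of the $\Sigma_1$ and $\Pi_1$ formulas. The letter $\sigma$ always denotes a $\Sigma_1$ sentence in the strict sense, with one existential quantifier in front of a $\Delta_0$ formula.

\begin{definition}
An extension $T$ of $\B$ is \emph{$\Sa$-sound} if $T\vdash\sigma^{L_\bfalpha}$ always implies $L_\alpha\models\sigma$. The \emph{reflection principle} of $T$ formalizes this property:
\[ \RFN(T):=\forall\sigma\in\Sigma_1\,\big(\Pr_T(\sigma^{L_\bfalpha})\to L_\bfalpha\models\sigma\big). \]
The \emph{ordinal} of a $\Sa$-sound theory $T$ is
\[ |T|:=\min\{\beta\mid L_\beta\models\sigma\text{ whenever }T\vdash\sigma^{L_\bfalpha}\}. \]
We write $T\ovdash\varphi$ if $T+\psi\vdash\varphi$ for some true $\Pa$ sentence $\psi$.
\end{definition}

In \cite{JW}, both $\RFN(T)$ and $|T|$ carry the subscript $\Sa$. The result in question is \cite[Theorem 6.9]{JW}.

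\begin{theorem*}[Jeon--Walsh]
For all $\Da$-definable, $\Sa$-sound extensions $T$ and $U$ of $\B$,
\[ |T|\le|U|\iff \B\ovdash\RFN(U)\to\RFN(T). \]
\end{theorem*}

The original proof passes through a second invariant, the supremum of the representable ordinals that provably exist in $L_\bfalpha$. It establishes a normal form theorem and the equality of the two invariants \cite[Lemmas 3.5, 3.9, 3.11]{JW}. It then shows that reflection is stable under adding true $\Pa$ sentences and that four reflection principles are equivalent \cite[Lemmas 6.3, 6.8]{JW}. Finally, it turns a counterexample into a sound theory that proves its own reflection principle, against the second incompleteness theorem.

We use none of these steps. We work with one formula, $\Sat_T(\xi)$, which says that $L_\xi$ satisfies the $\Sigma_1$ theorems of $T$. Its least solution is $|T|$, and $\RFN(T)$ says just that it has a solution below $\alpha$. If $|T|\le|U|$, then every solution of $\Sat_U$ is a solution of $\Sat_T$, and this fact is itself the required $\Pa$ sentence. For the converse, we check that $T$ proves from true $\Pa$ sentences that a $\Da$ formula has a solution exactly when it has one below $|T|$.

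The ingredients have precedents. The formula $\Sat_T$ is taken from \cite[Lemma 7.6]{JW}. There, one direction of our Lemma \ref{collection} is derived from a boundedness lemma proved by diagonalization, and it is applied to well-foundedness but not to the theorem above. Lemma \ref{witness}(1) is a form of Kreisel's observation that true $\Sigma^1_1$ axioms do not raise proof-theoretic ordinals; see \cite{Pohlers} for the set-theoretic version. Lemma \ref{witness}(2) is a stage comparison argument like those of \cite[\S3]{WalshChar} and \cite[Lemma 6.2]{JW}; Ichikawa \cite{Ichikawa} studies the general connection between norms and linearity. Deriving incompleteness from the minimality of an ordinal is the method of \cite{WalshInc}, also used in \cite[\S7]{JW}. Jeon \cite{Jeon} proved analogues of Corollary \ref{strict} for $\Pi^1_1$ and $\Sigma^1_2$ reflection, in the first case by likewise exchanging reflection for a statement about the proof-theoretic ordinal. Our contribution is the direct route from Collection to the theorem. None of these earlier results is assumed.

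The paper is organized as follows. In \S\ref{prelim} we list the textbook facts that we use. The whole proof of the theorem is in \S\ref{comparison}. In \S\ref{further} we read off the well-foundedness and partition theorems of \cite{JW} from the same lemmas. In \S\ref{presentations} we examine the definability hypothesis. We never assume $V=L$.

\section{Admissible sets and definable theories}\label{prelim}

From now on, every theory extends $\B$, and \emph{sound} means $\Sa$-sound. Note that $|T|\le\alpha$ for sound $T$. We classify formulas up to $\B$-provable equivalence, with free variables ranging over $L_\bfalpha$. A formula is $\Da$ if it is both $\Sa$ and $\Pa$.

Provably in $\B$, the set $L_\bfalpha$ is a transitive model of $\KP$ containing $\omega$, and it is the union of the increasing transitive sets $L_\xi$ for $\xi<\bfalpha$. The following standard facts about admissible sets \cite[Chapters I--III]{Barwise} are therefore available in $\B$.

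\begin{itemize}
\item \emph{Closure.} The classes $\Sa$ and $\Pa$ are exchanged by negation. Each is closed under $\land$, $\lor$ and bounded quantifiers, including quantifiers over $\omega$. The first is closed under $\exists x\in L_\bfalpha$ and the second under $\forall x\in L_\bfalpha$. Arithmetical formulas are $\Da$, and so is the satisfaction relation for the levels $L_\xi$ with $\xi<\bfalpha$.

\item \emph{Collection.} If $\varphi$ is $\Sa$ and $\forall n\in\omega\;\exists\xi<\bfalpha\;\varphi(n,\xi)$, then there is $\eta<\bfalpha$ such that $\forall n\in\omega\;\exists\xi<\eta\;\varphi(n,\xi)$.

\item \emph{Persistence.} If $L_\xi\models\sigma$ and $\xi\le\eta\le\bfalpha$, then $L_\eta\models\sigma$. If $L_\bfalpha\models\sigma$, then $L_\xi\models\sigma$ for some $\xi<\bfalpha$.
\end{itemize}

As usual, $\B$ proves $\sigma^{L_\bfalpha}\leftrightarrow(L_\bfalpha\models\sigma)$ for each particular $\sigma$.

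To write down $\RFN(T)$ one needs a \emph{presentation} of $T$, that is, a formula $\Ax_T(n)$ defining its axioms. We call $T$ \emph{$\Pa$-definable} or \emph{$\Da$-definable} if its presentation is $\Pa$ or $\Da$, respectively.\footnote{As in \cite[Definition 2.1]{JW}, being $\Delta_1$ is thus a matter of provable equivalence. We take provability in $\B$, over which the proof of \cite[Theorem 6.9]{JW} uses both forms of $\Pr_U$. Weaker readings are treated in \S\ref{presentations}.} The formula $\Pr_T$ is built from $\Ax_T$ and arithmetical formulas by $\land$, $\lor$ and quantifiers over $\omega$, so it inherits the complexity of $\Ax_T$.

\section{Comparing reflection principles}\label{comparison}

We begin by writing the definition of $|T|$ as a formula.

\begin{definition}
$\Sat_T(\xi):=\forall\sigma\in\Sigma_1\,\big(\Pr_T(\sigma^{L_\bfalpha})\to L_\xi\models\sigma\big)$.
\end{definition}

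The quantifier ranges over codes in $\omega$, and $\Pr_T$ occurs negatively. So $\Sat_T$ is $\Sa$ when $T$ is $\Pa$-definable, and it is $\Da$ when $T$ is $\Da$-definable. By Persistence, for sound $T$ and $\xi<\alpha$,
\begin{equation}\label{least}
\Sat_T(\xi)\text{ is true}\iff|T|\le\xi.
\end{equation}

The first lemma turns reflection into the existence of an ordinal.

\begin{lemma}\label{collection}
If $T$ is $\Pa$-definable, then $\B\vdash\RFN(T)\leftrightarrow\exists\xi<\bfalpha\;\Sat_T(\xi)$.
\end{lemma}

\begin{proof}
Work in $\B$. The implication from right to left is Persistence. Conversely, $\RFN(T)$ and Persistence give
\[ \forall\sigma\in\Sigma_1\;\exists\xi<\bfalpha\;\big(\neg\Pr_T(\sigma^{L_\bfalpha})\lor L_\xi\models\sigma\big). \]
The formula in parentheses is $\Sa$, so by Collection the ordinals $\xi$ can all be found below some $\eta<\bfalpha$. Then $\Sat_T(\eta)$ holds by Persistence.
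\end{proof}

The second lemma tells us which ordinals a theory can prove to exist.

\begin{lemma}\label{witness}
Let $T$ be sound, and let $\varphi(\xi)$ have only $\xi$ free.
\begin{enumerate}
\item If $\varphi$ is $\Sa$ and $T\ovdash\exists\xi<\bfalpha\;\varphi(\xi)$, then some ordinal below $|T|$ satisfies $\varphi$.
\item If $\varphi$ is $\Pa$ and some ordinal below $|T|$ satisfies $\varphi$, then $T\ovdash\exists\xi<\bfalpha\;\varphi(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\varphi(\xi)$ as $\exists y\in L_\bfalpha\;\varphi_0(\xi,y)$, and write the true sentence used in the proof as $\forall w\in L_\bfalpha\;\psi_0(w)$, where $\varphi_0$ and $\psi_0$ are $\Delta_0$. Let
\[ \sigma:=\exists w\,\big(\psi_0(w)\to\exists\xi\in w\;\exists y\in w\;(\xi\text{ is an ordinal}\land\varphi_0(\xi,y))\big). \]
Then $T\vdash\sigma^{L_\bfalpha}$: take for $w$ a counterexample to $\psi_0$ in $L_\bfalpha$ if there is one, and a pair $\{\xi,y\}$ of witnesses otherwise. Hence $\sigma$ has a witness $w\in L_{|T|}\subseteq L_\alpha$. Since $\psi_0(w)$ is true, $w$ contains an ordinal $\xi$ satisfying $\varphi$. This ordinal belongs to $L_{|T|}$, so $\xi<|T|$.

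(2) Let $\gamma<|T|$ satisfy $\varphi$. By the minimality of $|T|$, there is $\sigma$ with $T\vdash\sigma^{L_\bfalpha}$ and $L_\gamma\not\models\sigma$. By Persistence, every level satisfying $\sigma$ lies above $\gamma$, so the $\Pa$ sentence
\[ \psi:=\forall\eta<\bfalpha\;\big(L_\eta\models\sigma\to\exists\xi<\eta\;\varphi(\xi)\big) \]
is true. Since $T$ proves that $L_\eta\models\sigma$ for some $\eta<\bfalpha$, we get $T+\psi\vdash\exists\xi<\bfalpha\;\varphi(\xi)$.
\end{proof}

Taking $\varphi$ to be $\Sat_U$ characterizes the strict ordering.

\begin{corollary}\label{strict}
If $T$ and $U$ are sound and $U$ is $\Da$-definable, then
\[ T\ovdash\RFN(U)\iff|U|<|T|. \]
For the implication from left to right, it suffices that $U$ be $\Pa$-definable.
\end{corollary}

\begin{proof}
By Lemma \ref{collection}, the left side says that $T\ovdash\exists\xi<\bfalpha\;\Sat_U(\xi)$. By \eqref{least}, the right side says that some ordinal below $|T|$ satisfies $\Sat_U$. Apply Lemma \ref{witness}.
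\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
If $T$ and $U$ are sound and $\Da$-definable, then
\[ |T|\le|U|\iff \B\ovdash\RFN(U)\to\RFN(T). \]
\end{theorem}

\begin{proof}
If $|T|\le|U|$, then the $\Pa$ sentence
\[ \forall\xi<\bfalpha\;\big(\Sat_U(\xi)\to\Sat_T(\xi)\big) \]
is true by \eqref{least}. By Lemma \ref{collection}, it implies $\RFN(U)\to\RFN(T)$ over $\B$.

If $|U|<|T|$, then $T\ovdash\RFN(U)$ by Corollary \ref{strict}. The same corollary gives $T\novdash\RFN(T)$, since $|T|\not<|T|$. As $T$ extends $\B$, it follows that $\B\novdash\RFN(U)\to\RFN(T)$.
\end{proof}

\section{Well-foundedness and Kreiselian relations}\label{further}

The other principal results of \cite{JW} now take a few lines each. The first is \cite[Theorem 7.1]{JW}, here with $\ovdash$ in place of $\vdash$.

\begin{theorem}
No sequence $\langle T_n\mid n<\omega\rangle$ of sound, $\Pa$-definable theories satisfies $T_n\ovdash\RFN(T_{n+1})$ for all $n$.
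\end{theorem}

\begin{proof}
By Corollary \ref{strict}, the ordinals $|T_n|$ would strictly decrease.
\end{proof}

Next we describe the $\Sa$ consequences of a theory. The second assertion below is \cite[Theorem 6.4]{JW}, without its definability hypothesis.

\begin{proposition}\label{consequences}
Let $T$ and $U$ be sound. Then $T\ovdash\sigma^{L_\bfalpha}$ if and only if $L_{|T|}\models\sigma$. Consequently, $|T|\le|U|$ if and only if $T\ovdash\sigma^{L_\bfalpha}$ implies $U\ovdash\sigma^{L_\bfalpha}$ for every $\sigma$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{witness} to the formula $L_{\xi+1}\models\sigma$, and use $L_{|T|}=\bigcup_{\xi<|T|}L_{\xi+1}$. The second assertion follows by Persistence in one direction and by the minimality of $|T|$ in the other.
\end{proof}

Call an equivalence relation $\equiv$ on the sound, $\Pa$-definable theories \emph{Kreiselian} if it identifies theories with the same $\Sa$ theorems, and if $T\equiv T+X$ for every $\Pa$-definable set $X$ of true $\Pa$ sentences.\footnote{We allow sets of sentences, as in \cite{WalshChar}. The condition in \cite[Definition 4.2]{JW} is worded for one sentence, but the proof of \cite[Theorem 4.5]{JW} applies it to infinite sets.} The following is \cite[Proposition 4.4 and Theorem 4.5]{JW}.

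\begin{theorem}
The relation $|T|=|U|$ is the finest Kreiselian relation.
\end{theorem}

\begin{proof}
The set $P$ of all true $\Pa$ sentences is $\Pa$-definable, since a $\Pi_1$ sentence holds in $L_\alpha$ exactly when it holds in every earlier level. By Proposition \ref{consequences}, $T+P\vdash\sigma^{L_\bfalpha}$ if and only if $L_{|T|}\models\sigma$. So for every $X\subseteq P$, the theory $T+X$ is sound and $|T+X|=|T|$. As $|T|$ depends only on the $\Sa$ theorems of $T$, the relation $|T|=|U|$ is Kreiselian.

If $|T|=|U|$, then $T+P$ and $U+P$ have the same $\Sa$ theorems. Hence $T\equiv T+P\equiv U+P\equiv U$ for every Kreiselian relation $\equiv$.
\end{proof}

\section{Presentations of theories}\label{presentations}

Our definition of $\Da$-definability asks that $\B$ prove the equivalence of the $\Sa$ and $\Pa$ definitions of a theory. We close by considering two weaker requirements: that the equivalence be true, and that the theory itself prove it. Nothing in this section is needed for Theorem \ref{main}.

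\subsection{True equivalence}

Truth alone is not enough, whichever definition is used to write the reflection principle. The first example below is in the spirit of \cite[\S3.5]{WalshChar}.

\begin{proposition}\label{counter}
The conclusion of Theorem \ref{main} can fail for two $\Pa$ presentations of one recursive set of true axioms. It can also fail for two $\Sa$ presentations of such a set.
\end{proposition}

\begin{proof}
Give $\B$ and its finite extensions their usual arithmetical presentations, and let $\rho:=\RFN(\B+\RFN(\B))$. This sentence is true, and it is $\Sa$ by Lemma \ref{collection}. Corollary \ref{strict} gives $|\B|<|\B+\RFN(\B)|$, so by Theorem \ref{main},
\begin{equation}\label{gap}
\B\novdash\RFN(\B)\to\rho.
\end{equation}
For the first claim, let $U$ be $\B$ and present $T$ by $\Ax_\B(n)\lor\neg\rho$. For the second, let $T$ be $\B+\rho$ and present $U$ by $\Ax_\B(n)\lor(n=\ulcorner\rho\urcorner\land\rho)$. In both cases $T$ and $U$ have the same axioms, so $|T|=|U|$. In both cases $\B+\neg\rho$ refutes $\RFN(T)$ and proves $\RFN(\B)\to\RFN(U)$. Thus $\B\ovdash\RFN(U)\to\RFN(T)$ would contradict \eqref{gap}.
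\end{proof}

\subsection{Equivalence provable in the theory itself}

In the second example, $U$ proves that its presentation is equivalent to an arithmetical one. So provability in the theory itself is not enough when reflection is written with the $\Sa$ definition. With the $\Pa$ definition it is enough, by essentially the same proof as before.

\begin{proposition}
Let $T$ and $U$ be sound theories with $\Pa$ presentations. Suppose that each also has a $\Sa$ definition of its axioms, and proves this definition equivalent to its presentation. Then the conclusion of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Let $\Ax'_T$ be the $\Sa$ definition of $T$, and form $\Sat'_T$ from it. Then $\Sat'_T$ is $\Pa$ and satisfies \eqref{least}. The sentence $\delta_T:=\forall n\in\omega\,(\Ax_T(n)\to\Ax'_T(n))$ is a $\Sa$ theorem of $T$, and $\B+\delta_T$ proves that $\Sat'_T(\xi)$ implies $\Sat_T(\xi)$. The same goes for $U$.

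Suppose that $|T|\le|U|$. By Proposition \ref{consequences}, $U\vdash\psi\to\delta_T$ for some true $\Pa$ sentence $\psi$. Write $\psi\to\delta_T$ as $\sigma^{L_\bfalpha}$. The true $\Pa$ sentences $\psi$ and $\Pr_U(\sigma^{L_\bfalpha})$ yield $\RFN(U)\to\delta_T$ over $\B$. If we add the true $\Pa$ sentence $\forall\xi<\bfalpha\,(\Sat_U(\xi)\to\Sat'_T(\xi))$, then Lemma \ref{collection} gives $\RFN(U)\to\RFN(T)$.

Suppose that $|U|<|T|$. Then $T\ovdash\delta_U$ by Proposition \ref{consequences}, and $T\ovdash\exists\xi<\bfalpha\;\Sat'_U(\xi)$ by Lemma \ref{witness}(2). So $T\ovdash\RFN(U)$ by Lemma \ref{collection}, whereas $T\novdash\RFN(T)$ by Corollary \ref{strict}. Hence $\B\novdash\RFN(U)\to\RFN(T)$.
\end{proof}

\end{document}
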